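# A short proof of the Borghol–Véron theorem on boundary singularities of $\Delta_N u=u^q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borghol and Véron classified the nonnegative solutions of $\Delta_Nu=u^q$ that vanish on the boundary of a $C^2$ domain except at one point, and proved that the singularity is removable when $q\ge 2N-1$. We give a short proof of these results from the classical existence, regularity and maximum principles. One explicit barrier constructs the singular solutions in every domain. A pigeonhole choice of scales replaces the boundary Harnack inequality. One touching lemma identifies both kinds of singularity and also gives removability.

## 1. The theorem and earlier work

Let $N\ge2$ and $q>N-1$. Write
$$\Delta_Nu=\operatorname{div}(|\nabla u|^{N-2}\nabla u),\qquad u^q=|u|^{q-1}u,\qquad \beta=\frac N{q+1-N}.$$
Thus $\beta>1$ exactly when $q<2N-1$.

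Let $\Omega\subset\mathbb R^N$ be a domain of class $C^2$, bounded or not, with $0\in\partial\Omega$ and inner normal $e_N$ at $0$. Put
$$\Omega^*=\overline\Omega\setminus\{0\},\qquad \rho(x)=\operatorname{dist}(x,\partial\Omega),\qquad H=\{x_N>0\},\qquad S_r=H\cap\partial B_r .$$
Let $\mathcal S(\Omega)$ be the set of weak solutions $u\in C(\Omega^*)\cap W^{1,N}_{\rm loc}(\Omega)$ of
$$\Delta_Nu=u^q\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega\setminus\{0\}.$$
In polar coordinates, $|x|^{-\beta}\omega(x/|x|)$ belongs to $\mathcal S(H)$ exactly when $\omega\in C(\overline{S_1})\cap W^{1,N}_{\rm loc}(S_1)$ solves
$$-\operatorname{div}_\sigma(Q\nabla_\sigma\omega)-(N-1)\beta^2Q\,\omega+\omega^q=0\ \text{ in }S_1,\qquad \omega=0\ \text{ on }\partial S_1, \tag{1}$$
where $Q=(\beta^2\omega^2+|\nabla_\sigma\omega|^2)^{(N-2)/2}$.

**Theorem A.** *Let $N-1<q<2N-1$.*

1. *For each $k>0$ there is a unique $u_k\in\mathcal S(\Omega)$ with*
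$$\lim_{x\to0}|x|^2u_k(x)/\rho(x)=k. \tag{2}$$
*It is positive, and it increases to some $u_\infty\in\mathcal S(\Omega)$ as $k\to\infty$.*
2. *Problem (1) has a unique positive solution $\omega$. Moreover $|x|^\beta u_\infty(x)\to\omega(\sigma)$ as $x\to0$ with $x/|x|\to\sigma\in\overline{S_1}$.*
3. *The nonnegative elements of $\mathcal S(\Omega)$ are $0$, the $u_k$, and $u_\infty$.*
4. *The elements of $\mathcal S(\Omega)$, of any sign, that are $O(1/|x|)$ at $0$ are $0$ and the $\pm u_k$.*

**Theorem B.** *Let $g\in C(\mathbb R)$ satisfy*
$$\liminf_{t\to+\infty}g(t)/t^{2N-1}>0,\qquad \limsup_{t\to-\infty}g(t)/|t|^{2N-1}<0 .$$
*Let $u\in C^1(\Omega^*)$ solve $\Delta_Nu=g(u)$ in $\Omega$, with $u=\phi$ on $\partial\Omega\setminus\{0\}$ for some $\phi\in C(\partial\Omega)$. Then $u$ extends continuously to $\overline\Omega$. In particular, $\mathcal S(\Omega)=\{0\}$ if $q\ge2N-1$.*

### Earlier work

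Gmira and Véron [7] treated the semilinear problem, which includes the case $N=2$. Theorems A and B are due to Borghol and Véron [1, Theorems 2.7, 2.9, 3.1, 4.1, 4.2 and Proposition 2.8], with $\Omega$ bounded in A and $\phi\in C^1$ in B. Their proof relies on the singular $N$-harmonic kernel of $\Omega$ constructed in [2], the boundary Harnack inequality of [3], and existence and nonexistence theorems for (1), for which see [8, 14].

The closest later work I know is [4], on the absorption term $|\nabla u|^q$. It also uses a long barrier construction, reflection across the boundary and a boundary Harnack inequality. I know of no simpler proof of Theorems A and B than that of [1], although I was unable to consult the text of the monograph [15].

### What is new

The contribution is the proof, which uses no result from [1–4, 8, 14].

| Step | In [1] | Here |
|---|---|---|
| Existence of $u_k$ | Successive constructions in a half-space, a ball, the exterior of a ball and $\Omega$, using reflection and [2] | One explicit barrier in $\Omega$, verified in the single line (7) |
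| Weak/strong alternative | The boundary Harnack inequality [3] | A pigeonhole choice of scales |
| Strong asymptotics, uniqueness of $\omega$, critical case | Three separate arguments, using inversions and prior results on (1) | Lemma 4, which also identifies the weak singularities |

Several devices are borrowed. Blowing up along a maximizing sequence and then linearizing goes back to Kichenassamy–Véron [9] and Friedman–Véron [5], and is used in [1] for weak singularities. The scaling argument for the homogeneity of $u_\infty$ in $H$ is from [1]. The supersolution $P+c$ below is the exterior-ball function of [2]. Choosing doubling scales is a standard device for functions of polynomial growth.

### Classical facts used

A subsolution satisfies $\Delta_Nv\ge v^q$ weakly, and a supersolution satisfies the reverse inequality. Both are assumed continuous and in $W^{1,N}_{\rm loc}$.

**(F1) Comparison.** Let $v$ be a subsolution and $w$ a supersolution in an open set $D$. If $\limsup(v-w)\le0$ at $\partial D$, and at infinity when $D$ is unbounded, then $v\le w$. This follows by testing with $(v-w-\varepsilon)_+$. In particular, if $w\ge0$, then $v$ need only be a subsolution in $\{v>0\}$.

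**(F2) Dirichlet problem.** Let $D$ be bounded and open, with an exterior ball at each boundary point. Then $\Delta_Nw=w^q$ has a solution in $C(\overline D)$ with any prescribed Lipschitz boundary values. One minimizes the convex energy; for boundary continuity see [12].

**(F3) Regularity** [10, 11]. Let $B$ be a ball in which $\partial D$ is empty or a $C^2$ graph. Suppose $\Delta_Nw=f$ in $D\cap B$, with $w$ and $f$ bounded and $w$ vanishing continuously on $\partial D\cap B$. Then $w\in C^{1,\alpha}(\overline D\cap\frac12B)$. The exponent and the norm are controlled by $N$, the radius of $B$, and bounds for $w$, $f$ and the $C^2$ norm of the graph. (Finite energy up to the boundary follows by testing with $(\pm w-\varepsilon)_+\zeta^N$, where $\zeta$ is a cutoff.)

**(F4) Positivity** [13]. Let $w\ge0$, $w\not\equiv0$, be a $C^1$ solution of $\Delta_Nw=\lambda w^q$ in a domain, where $\lambda\ge0$. Then $w>0$. Its inner normal derivative is positive at any boundary point with an interior ball at which $w$ is $C^1$ and vanishes.

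**(F5) Linear theory** [6, Chapters 3, 6, 9]. Where its gradient is nonzero, a $C^{1,\alpha}$ solution of $\Delta_Nw=\lambda w^q$ solves a locally uniformly elliptic equation. By Schauder theory it is $C^2$ there, up to any flat boundary portion on which it vanishes. We also use the linear strong maximum principle and Hopf's lemma.

## 2. Four lemmas

A *lower barrier* is a locally Lipschitz function $v\ge0$ on $\Omega^*$ that vanishes on $\partial\Omega\setminus\{0\}$ and is a subsolution in $\{v>0\}$.

**Lemma 1.** (a) *Every $u\in\mathcal S(\Omega)$ satisfies $|u(x)|\le C(N,q)|x|^{-\beta}$.*

(b) *For every lower barrier $v$ there is $u\in\mathcal S(\Omega)$ such that $u\ge v$, and $u\le w$ for each supersolution $w\in C(\Omega^*)$ with $w\ge v$.*

*Proof.* (a) This is the Keller–Osserman argument. For $r=|x|<1$, the function $U=C_0(1-r^2)^{-\beta}$ satisfies
$$\Delta_NU=2(N-1)(2\beta C_0)^{N-1}r^{N-2}(1+\beta r^2)(1-r^2)^{-\beta q}\le U^q$$
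if $C_0$ is large. Given $x_0\in\Omega$, put $R=|x_0|/2$ and compare $\pm u$ with $R^{-\beta}U((x-x_0)/R)$ in $\Omega\cap B_R(x_0)$.

(b) Let $v_j$ solve the equation in $D_j=\Omega\cap\{1/j<|x|<j\}$ with boundary values $v$. By (F1) we obtain in turn $v_j\ge0$, $v\le v_j\le w$ and $v_j\le v_{j+1}$ in $D_j$. The argument for (a) bounds $v_j$ when $2/j\le|x|\le j/2$. By (F3), $v_j$ converges in $C^1_{\rm loc}(\Omega^*)$ to the required $u$. ∎

Our basic function is $P(x)=x_N/|x|^2$. Direct differentiation gives
$$|\nabla P|=|x|^{-2},\qquad \Delta_NP=0\qquad(x\ne0).$$
Near $0$ we have $\Omega=\{x_N>h(x')\}$, with $h\in C^2$, $h(0)=0$ and $\nabla h(0)=0$. For $c>0$, the sets $\{\pm P>c\}$ are the two balls of radius $1/(2c)$ tangent to $\partial\Omega$ at $0$. So we can fix $c$ with
$$\{P>c\}\subset\Omega\subset\{P>-c\},\qquad |h(x')|\le c|x'|^2. \tag{3}$$
For $\Omega=H$ we take $c=0$. For every $k>0$, the function $k(P+c)$ is a positive supersolution in $\Omega$.

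To flatten the boundary, put $\Psi(x)=x+h(x')e_N$ and $\hat u=u\circ\Psi$, defined near $0$ in $H^*=\overline H\setminus\{0\}$. As $x\to0$ in $H$,
$$\Psi(x)=x+O(|x|^2),\qquad \rho(\Psi(x))/x_N\to1. \tag{4}$$
Thus (2) means $\hat u_k/P\to k$. For small $r$ let $\Omega_r=\Omega\setminus\Psi(H\cap\overline{B_r})$.

**Lemma 2.** *Let $u,v\in\mathcal S(\Omega)$ and $r_n\to0$.*

(a) *If $\hat u\le M$ on $S_r$, where $M\ge0$, then $u\le M$ in $\Omega_r$.*

(b) *If $\hat u\le\hat v$ on every $S_{r_n}$, then $u\le v$.*

(c) *If $v>0$ and $\hat u/\hat v\to1$ uniformly on the $S_{r_n}$, then $u=v$.*

(d) *If $\hat u/P\to0$ at $0$, then $u=0$.*

*Proof.* Apply (F1) in $\Omega_r$ or $\Omega_{r_n}$; Lemma 1(a) supplies the condition at infinity. This gives (a) and (b). For (c), compare $u$ with the subsolution $(1-\varepsilon)v$ and the supersolution $(1+\varepsilon)v$. For (d), note that $\rho\le x_N-h(x')\le|x|^2(P+c)$ near $0$. Hence $\pm u\le\varepsilon(P+c)$ near $0$, and therefore in $\Omega$. In both cases let $\varepsilon\to0$. ∎

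If a $C^1$ function $w$ vanishes on $\partial H$, we extend $w/x_N$ continuously to $\partial H$ by $\partial_Nw$.

**Lemma 3 (blow-up).** *Let $u\in\mathcal S(\Omega)$, $r_n\to0$ and $M_n>0$, with $r_n^\beta M_n$ bounded. Suppose that $w_n(x)=\hat u(r_nx)/M_n$ is locally uniformly bounded in $E=\overline H\cap\{|x|>s\}$, for some $s\ge0$. Then, along a subsequence,*
$$w_n\to w\ \text{ in }C^1_{\rm loc}(E),\qquad w_n/x_N\to w/x_N\ \text{ locally uniformly in }E.$$
*The limit vanishes on $E\cap\partial H$ and solves $\Delta_Nw=\lambda w^q$, where $\lambda=\lim(r_n^\beta M_n)^{q+1-N}$.*

*Proof.* The function $\tilde w_n(y)=u(r_ny)/M_n$ solves $\Delta_N\tilde w_n=(r_n^\beta M_n)^{q+1-N}\tilde w_n^q$ above the graph of $h_n(y')=h(r_ny')/r_n$. It vanishes on that graph away from $0$. Moreover $h_n\to0$ in $C^2_{\rm loc}$ and $w_n(x)=\tilde w_n(x+h_n(x')e_N)$. So (F3) and the Arzelà–Ascoli theorem give $C^1_{\rm loc}$ convergence, and the equation passes to the limit. Near $\partial H$ we have $w_n/x_N=\int_0^1\partial_Nw_n(x',tx_N)\,dt$, so the quotients converge too. ∎

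Suppose $0<\gamma\le\beta$ and $u\in\mathcal S(\Omega)$ is $O(|x|^{-\gamma})$ at $0$. For $\gamma=\beta$ this bound always holds. Lemma 3 then applies to any sequence $r_n\to0$, with $M_n=r_n^{-\gamma}$ and $s=0$. We call the resulting functions $w$ the *$\gamma$-limits* of $u$. They solve $\Delta_Nw=\lambda_\gamma w^q$ in $H$, where
$$\lambda_\gamma=0\ \text{ if }\gamma<\beta,\qquad \lambda_\beta=1.$$

A *$\gamma$-profile* is a function $V\in C^1(H^*)$, homogeneous of degree $-\gamma$ and zero on $\partial H\setminus\{0\}$, with $V/x_N>0$ on $H^*$. For example, $P$ is a $1$-profile. The gradient of a profile never vanishes, since $x\cdot\nabla V=-\gamma V$ in $H$ and $\partial_NV>0$ on $\partial H\setminus\{0\}$. Along a sequence defining a $\gamma$-limit $w$, Lemma 3 gives
$$(\hat u/V)(r_nx)\to(w/V)(x)\quad\text{locally uniformly in }H^*. \tag{5}$$
Taking $|x|=1$ in (5), we see that *$\hat u/V$ is bounded near $0$, and tends to $1$ if $V$ is the only $\gamma$-limit of $u$.*

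**Lemma 4 (touching).** *Let $u$ and $\gamma$ be as above. Let $V$ be a $\gamma$-profile with $\Delta_NV=\mu V^q$, where $0\le\mu\le\lambda_\gamma$, and suppose that*
$$\limsup_{x\to0}\hat u/V=1.$$
*Then $\mu=\lambda_\gamma$, and $\hat u/V\to1$ uniformly on some sequence of hemispheres $S_{r_n}$ with $r_n\to0$.*

*Proof.* Choose $x_n\to0$ with $(\hat u/V)(x_n)\to1$, and put $r_n=|x_n|$. Pass to a subsequence that defines a $\gamma$-limit $w$ and along which $x_n/r_n\to\xi$. By (5), $w/V\le1$ on $H^*$, and the relatively closed set $Z=\{w/V=1\}$ contains $\xi$.

We show that $Z$ is open in $H^*$. Let $y\in Z$. The function $z=V-w\ge0$ satisfies $z(y)=0$ and $\nabla z(y)=0$. Indeed, either $y$ is an interior minimum, or $y\in\partial H$ and $\partial_Nz(y)=(z/x_N)(y)=0$. Hence $\nabla w(y)=\nabla V(y)\ne0$. By (F5), $V$ and $w$ are $C^2$, with nonzero gradients, on the closure of $D=H\cap B_\varepsilon(y)$ for small $\varepsilon$.

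Write $\Delta_Nv=a^{ij}(\nabla v)v_{ij}$, where the matrix $a^{ij}(p)$ is smooth and positive definite for $p\ne0$. Since $\mu\le\lambda_\gamma$, in $D$ we have
$$a^{ij}(\nabla w)z_{ij}=\big(a^{ij}(\nabla w)-a^{ij}(\nabla V)\big)V_{ij}+\mu V^q-\lambda_\gamma w^q\le C(|\nabla z|+z).$$
The strong maximum principle, together with Hopf's lemma if $y\in\partial H$, gives $z=0$ in $D$. So $Z$ is open.

Since $H^*$ is connected, $w=V$. Thus $\mu=\lambda_\gamma$, and (5) gives the convergence. ∎

## 3. Proof of Theorem A

Put $\delta=2N-1-q>0$.

### Step 1. Construction of $u_k$

For $k>0$ let $f_k(t)=0$ when $t\le0$, and
$$f_k(t)=\int_0^t\Big(k^{N-1}-\frac{k^q}{\delta}s^{-\delta}\Big)_+^{1/(N-1)}ds\qquad(t>0). \tag{6}$$
Then $f_k\in C^1(\mathbb R)$, $0\le f_k(t)\le kt_+$, and $f_k(t)/t\to k$ as $t\to\infty$. Where $f_k>0$, it is smooth and $\big((f_k')^{N-1}\big)'=k^qt^{q-2N}$.

Let $v=f_k(P-c)$. By (3), $v$ vanishes on $\partial\Omega\setminus\{0\}$. Where $v>0$, the number $t=P-c$ satisfies $0<t\le1/|x|$. Since $\Delta_NP=0$,
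$$\Delta_Nv=\big((f_k')^{N-1}\big)'(t)\,|\nabla P|^N=\frac{(kt)^q}{(t|x|)^{2N}}\ge(kt)^q\ge v^q. \tag{7}$$
So $v$ is a lower barrier. Let $u_k$ be the least solution above it, given by Lemma 1(b). Then
$$f_k(P-c)\le u_k\le k(P+c)\quad\text{in }\Omega. \tag{8}$$

For $x\in H$ we have $rP(\Psi(rx))\to P(x)$ as $r\to0$. So (8) shows that $kP$ is the only $1$-limit of $u_k$. Hence $\hat u_k/P\to k$, which is (2).

Positivity follows from (F4), uniqueness from Lemma 2(c), and monotonicity in $k$ from Lemma 2(b). By Lemma 1(a) and (F3), $u_\infty=\lim u_k$ belongs to $\mathcal S(\Omega)$. This proves part 1.

### Step 2. Solutions that are $O(1/|x|)$

Let $u\in\mathcal S(\Omega)$ be $O(1/|x|)$. Then $k=\limsup_{x\to0}\hat u/P$ is finite. If $k>0$, Lemma 4 with $V=kP$ shows that $\hat u/\hat u_k\to1$ uniformly on a sequence of hemispheres. So $u=u_k$ by Lemma 2(c).

The same argument applies to $-u$. If neither upper limit is positive, then $u=0$ by Lemma 2(d). This proves part 4.

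### Step 3. The alternative

*Claim. A nonnegative $u\in\mathcal S(\Omega)$ either is $O(1/|x|)$ or satisfies $u\ge u_\infty$.*

By (F4) we may assume $u>0$. Let $M(r)=\sup_{S_r}\hat u$. It is nonincreasing by Lemma 2(a), and $0<M(r)\le Cr^{-\beta}$ by Lemma 1(a). Hence there are $r_n\to0$ with
$$M(r_n/2)\le2^{\beta+1}M(r_n).$$
Otherwise $M(2^{-j}r)\ge2^{j(\beta+1)}M(r)$ for some small $r$ and all $j$, which contradicts the growth bound.

The functions $w_n=\hat u(r_n\,\cdot)/M(r_n)$ are therefore bounded by $2^{\beta+1}$ for $|x|>1/2$. Lemma 3 gives a limit $w\ge0$ in $H\setminus\overline{B_{1/2}}$ with $\sup_{S_1}w=1$. By (F4), the continuous function $w/x_N$ is positive on the compact set $\overline{S_1}$. So there is $C$ such that $C^{-1}\le w_n/x_N\le C$ on $S_1$ for all large $n$ in the subsequence. With $k_n=r_nM(r_n)$, this says
$$C^{-1}k_n\le\hat u/P\le Ck_n\quad\text{on }S_{r_n}.$$

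If $(k_n)$ has a bounded subsequence, Lemma 2(b) gives $u\le u_K$ for some $K$, so $u=O(1/|x|)$. Otherwise $k_n\to\infty$, and Lemma 2(b) gives $u\ge u_k$ for every $k$. This proves the claim.

### Step 4. The profile $\omega$

Write $u_k^H$ and $W=u_\infty^H$ for the solutions of Step 1 in the domain $H$. By uniqueness, $r^\beta u_k^H(rx)=u^H_{r^{\beta-1}k}(x)$. Letting $k\to\infty$ shows that $W$ is homogeneous of degree $-\beta$. So $\omega=W|_{\overline{S_1}}$ is a positive solution of (1).

Let $W_1=|x|^{-\beta}\omega_1(x/|x|)$, where $\omega_1$ is any positive solution of (1). It is a $\beta$-profile by (F3) and (F4). For every domain $\Omega$ and every $u\in\mathcal S(\Omega)$,
$$\ell:=\limsup_{x\to0}\hat u/W_1\le1. \tag{9}$$
Indeed, $\ell$ is finite. If $\ell>1$, then $V=\ell W_1$ has $\mu=\ell^{N-1-q}<1=\lambda_\beta$, which contradicts Lemma 4.

Taking $\Omega=H$ in (9) shows that any two positive solutions of (1) dominate each other. So $\omega$ is unique.

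### Step 5. Solutions above $u_\infty$

Let $u\in\mathcal S(\Omega)$ satisfy $u\ge u_\infty$. Since $(\beta-1)(q+1-N)=\delta$, formula (6) gives
$$r^\beta f_{kr^{1-\beta}}(t/r)=f_k(t).$$
We have $u\ge u_{kr^{1-\beta}}$, so (8) yields
$$r^\beta u(ry)\ge f_k(P(y)-cr)\qquad(k,r>0,\ ry\in\Omega).$$

Thus every $\beta$-limit $w$ of $u$ is an element of $\mathcal S(H)$ lying above $f_k(P)$. By construction, $u_k^H$ is the least such element. Hence $w\ge u_k^H$ for all $k$, and so $w\ge W$. By (9) and (5), also $w\le W$. So $W$ is the only $\beta$-limit of $u$, and
$$\hat u(x)/W(x)\to1\quad\text{as }x\to0. \tag{10}$$

For $u=u_\infty$, (10) and (4) give the limit in part 2. For general $u\ge u_\infty$ we obtain $\hat u/\hat u_\infty\to1$, so $u=u_\infty$ by Lemma 2(c). With Steps 2 and 3 this proves part 3. ∎

In particular, $u_\infty$ is the only element of $\mathcal S(\Omega)$ with $|x|^2u/\rho\to\infty$, since such a solution dominates every $u_k$ by Lemma 2(b).

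## 4. Proof of Theorem B

### Step 1. The critical power

Take $q=2N-1$, so that $\beta=1$, and let $v\in\mathcal S(\Omega)$. The number $k=\limsup_{x\to0}\hat v/P$ is finite. If $k>0$, then $V=kP$ has $\mu=0<1=\lambda_\beta$, which contradicts Lemma 4. The same holds for $-v$, so $v=0$ by Lemma 2(d).

By Lemma 1(b), every lower barrier for this exponent is therefore zero.

### Step 2. Boundedness

Let $u$ be as in Theorem B, and let $D=\Omega\cap B_1$. Choose $A>0$ and $M>\sup_{\partial D\setminus\{0\}}|u|$ such that $g(t)\ge At^{2N-1}$ for $t\ge M$.

Let $v=A^{1/N}(u-M)_+$ in $D$, and $v=0$ elsewhere. In $\{v>0\}$,
$$\Delta_Nv=A^{(N-1)/N}g(u)\ge v^{2N-1}.$$
So $v$ is a lower barrier, and $v=0$. The same argument applies to $-u$, with the nonlinearity $-g(-t)$. Hence $u$ is bounded in $D$, and $|\Delta_Nu|\le K$ there for some $K$.

### Step 3. Continuity

We use an exterior-ball barrier and the fact that a point has zero $N$-capacity. Choose a ball with $\overline{B_s(y)}\cap\overline\Omega=\{0\}$, and put $b(x)=s^{-1}-|x-y|^{-1}$. Then
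$$b(0)=0,\qquad b>0\ \text{ on }\Omega^*,\qquad \Delta_Nb=-(N-1)|x-y|^{1-2N}.$$
Given $\varepsilon>0$, choose $L$ so large that $w=\phi(0)+\varepsilon+Lb$ satisfies $\Delta_Nw\le-K$ in $D$ and $w>u$ on $\partial D\setminus\{0\}$.

Let $z=(u-w)_+$, and let $0\le\zeta\le1$ be Lipschitz and zero near $0$. Test $\Delta_Nu\ge\Delta_Nw$ with $z\zeta^N$. Both $z$ and $\nabla w$ are bounded, and
$$(|p|^{N-2}p-|p'|^{N-2}p')\cdot(p-p')\ge c_N|p-p'|^N\qquad(p,p'\in\mathbb R^N).$$
We obtain
$$\int_D\zeta^N|\nabla z|^N\le C\int_D\zeta^{N-1}|\nabla\zeta|\,(1+|\nabla z|^{N-1}).$$
By Young's inequality,
$$\int_D\zeta^N|\nabla z|^N\le C\int_D\big(|\nabla\zeta|+|\nabla\zeta|^N\big).$$

Take for $\zeta$ the function $\log(|x|/\eta^2)/\log(1/\eta)$, truncated to $[0,1]$. As $\eta\to0$, we have $\zeta\to1$ in $D$ and the right side tends to $0$. So $\nabla z=0$. Since $z$ vanishes on $\partial D\setminus\{0\}$, it follows that $z=0$.

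Thus $\limsup_{x\to0}u\le\phi(0)+\varepsilon$ for every $\varepsilon>0$. Applying this also to $-u$ gives $u(x)\to\phi(0)$ as $x\to0$.

Finally, if $q\ge2N-1$, then $g(t)=|t|^{q-1}t$ satisfies the hypothesis. Every $u\in\mathcal S(\Omega)$ lies in $C^1(\Omega^*)$ by (F3), so it extends continuously with zero boundary values. By (F1) and Lemma 1(a), $u=0$. ∎
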